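\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\DL{\textsc{Dual}}
\def\LDL{\textsc{Lattice-Dual}}
\newcommand{\poly}{\operatorname{poly}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{On the Optimal Complexity of Dualization\\ over Distributive Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a poset $P$ on $n$ elements, with a family $\cI$ of $m$ ideals and a family $\cF$ of $k$ filters in which every ideal meets every filter. By symmetry, let $m\le k$. The dualization problem asks for an ideal that meets all members of $\cF$ and includes no member of $\cI$; it is equivalent to dualization over a distributive lattice given by its join-irreducibles. We solve it deterministically, in polynomial space and in time $k^{O(1+\sqrt{\log m/\log\log k})}\poly(n)$. This improves the bound $k^{O(\log k/\log\log k)}\poly(n)$ of Elbassioni (2022). When $\log m=o(\log k)$, it also improves the recent bound of Elbassioni, Gajjala and Ray (2026) for hypergraphs. Under the Exponential Time Hypothesis, the exponent is optimal up to a constant factor throughout the range of $m$. We further show that dualization over a product of arbitrary, explicitly given lattices takes time $N^{O(\sqrt{\log N})}$ on inputs of size $N$, whatever the widths of the factors.
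\end{abstract}

\section{Introduction}\label{intro}

Let $(P,\preceq)$ be a finite poset. An \emph{ideal} of $P$ is a subset closed downwards, and a \emph{filter} is a subset closed upwards. For $p\in P$, we write $p^-$ for the smallest ideal and $p^+$ for the smallest filter containing $p$. Suppose that $\cI$ is a family of ideals and $\cF$ is a family of filters, such that
\begin{equation}\label{cross}
I\cap F\ne\emptyset\qquad\text{for every }I\in\cI\text{ and every }F\in\cF.
\end{equation}
A \emph{witness} is an ideal $X$ that meets every member of $\cF$ and includes no member of $\cI$. The pair $(\cI,\cF)$ is \emph{dual} if it has no witness. We study the following problem:
\begin{itemize}
\item[] \DL$(P,\cI,\cF)$: Given $P$ and families $\cI,\cF$ satisfying \eqref{cross}, return a witness or report that the pair is dual.
\end{itemize}
Put $n:=|P|$, $m:=|\cI|$ and $k:=|\cF|$. Reversing the order and complementing $X$ exchanges the two families, so we take $m\le k$. If $m=0$, it is enough to test $X=P$. Since members may be repeated, we may thus assume $m\ge1$ and $k\ge4$. Logarithms are to base $2$.

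\medskip

If $P$ is an antichain, this is the hypergraph transversal problem, which \citet{FK96} solved in time $k^{O(\log k/\log\log k)}\poly(n)$. Refinements for families of unequal sizes were given by \citet{BM09}. For general posets, \citet{BK17} obtained a subexponential algorithm, and \citet{E22} attained the Fredman--Khachiyan bound. The hypergraph case has recently seen two advances. \citet{KKW26} showed that time $k^{o(\sqrt{\log k/\log\log k})}\poly(n)$ would refute the Exponential Time Hypothesis (ETH), by which we mean that 3-SAT on $r$ variables has no $2^{o(r)}$-time algorithm \citep{IP01}. Then \citet{EGR26} gave an algorithm for hypergraphs with running time $k^{O(\sqrt{\log k/\log\log k})}\poly(n)$. We show that this bound holds over every poset, and that $\log k$ under the square root can be replaced by $\log m$.

\begin{theorem}\label{t-main}
Problem \DL$(P,\cI,\cF)$ can be solved deterministically, in polynomial space and in time
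\[
k^{O\left(1+\sqrt{\log m/\log\log k}\right)}\poly(n).
\]
\end{theorem}

The time is polynomial when $m\le(\log k)^{O(1)}$. For every regular rate of growth beyond that, the exponent cannot be improved by more than a constant factor.

\begin{theorem}\label{t-lower}
Let $h$ be a non-decreasing integer function, computable in time $\poly(M)$ on argument $M$, with $h(M)\le M$ and $h(2M)\le h(M)^2$ for large $M$. Suppose that
$\tau(M):=\sqrt{\log h(M)/\log\log M}$
tends to infinity. Under ETH, no algorithm solves the instances of \DL\ with $n,m\le h(M)$ and $k\le M$ in time $M^{o(\tau(M))}$, even if $P$ is an antichain.
\end{theorem}

The plan of our algorithm is due to \citet{EGR26}. One follows preferred decisions as long as a witness survives, and certifies each forced decision by a private edge. Unless a simple completion yields a witness, a single edge describes many forced decisions. The preferences are learned in two phases by multiplicative weights \citep[cf.][]{L88}, the second phase using logarithmic loss. Propositions~\ref{p-private} and~\ref{p-group} below are poset forms of their private-edge and grouping ideas.

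Two further ingredients lead to Theorem~\ref{t-main}. First, changing one element of an ideal need not give an ideal, so we choose the branching elements adaptively from the top or the bottom of the undecided part of $P$. Second, we use a different first phase, in which a forced decision earns a weight increase proportional to the length of its description. Together with completions of unequal sizes, this makes the exponent depend on the smaller family. Theorem~\ref{t-lower} uses the construction of \citet{KKW26} with a free parameter, which \citet{M26} considered for constant values.

Section~\ref{lattices} states the results for lattices, including one for products of lattices that need not be distributive. Sections~\ref{rules} and~\ref{algo} prove Theorem~\ref{t-main}, Section~\ref{lower} proves Theorem~\ref{t-lower}, and Section~\ref{products} treats products. The proofs do not rely on any of the dualization results cited above.

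\section{Dualization over distributive lattices}\label{lattices}

Let $L$ be a finite lattice with meet $\wedge$ and join $\vee$. Let $\cA,\cB\subseteq L$ satisfy
\begin{equation}\label{cross2}
a\not\preceq b\qquad\text{for every }a\in\cA\text{ and every }b\in\cB.
\end{equation}
Here a \emph{witness} is an element $x\in L$ that is above no member of $\cA$ and below no member of $\cB$.
\begin{itemize}
\item[] \LDL$(L,\cA,\cB)$: Given $L$ and $\cA,\cB$ satisfying \eqref{cross2}, return a witness or report that there is none.
\end{itemize}
Suppose that $L$ is distributive, and let $P$ be its poset of join-irreducibles. By Birkhoff's theorem, $x\mapsto\{p\in P:p\preceq x\}$ is an isomorphism from $L$ onto the lattice of ideals of $P$. Take for $\cI$ the images of the members of $\cA$, and for $\cF$ the complements of the images of the members of $\cB$. Then \eqref{cross2} becomes \eqref{cross}, and the two notions of witness agree.

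\begin{corollary}\label{c1}
Let $L$ be a distributive lattice given by its poset of $n$ join-irreducibles, with elements represented by ideals. Let $m$ be the smaller and $k$ the larger of $|\cA|$ and $|\cB|$, where $m\ge1$ and $k\ge4$. Then \LDL$(L,\cA,\cB)$ can be solved in time $k^{O(1+\sqrt{\log m/\log\log k})}\poly(n)$.
\end{corollary}

This includes products of explicitly given distributive lattices, whose join-irreducibles form the disjoint union of those of the factors. For products of general lattices, the algorithm of \citet{E09} has an exponent that grows polynomially with the largest width of a factor. \citet{E22} removed this dependence for distributive factors. We remove it for all factors.

\begin{theorem}\label{t-prod}
Let $L=L_1\times\cdots\times L_d$, where each $L_i$ is an arbitrary finite lattice given by its order relation. Put $N:=|\cA|+|\cB|+\sum_i|L_i|$. Then \LDL$(L,\cA,\cB)$ can be solved deterministically in time $N^{O(\sqrt{\log N})}$.
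\end{theorem}

Boolean lattices are such products. Hence, under ETH, this exponent is within a factor $O(\sqrt{\log\log N})$ of optimal. We do not know whether that factor can be removed.

\section{Branching rules}\label{rules}

A \emph{state} is a pair $(S,R)$ consisting of an ideal $S$ and a filter $R$ disjoint from it. The elements outside $S\cup R$ are \emph{free}. To \emph{accept} a free element $p$ is to replace $S$ by $S\cup p^-$, and to \emph{reject} it is to replace $R$ by $R\cup p^+$. An ideal $X$ is \emph{consistent} with the state if $S\subseteq X\subseteq P\setminus R$. The state is \emph{feasible} if some witness is consistent with it.

A \emph{rule} builds a binary tree of states of depth at most $n$, with root $(\emptyset,\emptyset)$. At a node with a free element, it uses the decisions made so far to choose a \emph{pivot} and a preference, in one of two ways:
\begin{itemize}
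\item the pivot is maximal among the free elements, and rejection is preferred; or
\item the pivot is minimal among the free elements, and acceptance is preferred.
\end{itemize}
The two children are obtained by accepting and by rejecting the pivot. A step to the non-preferred child is a \emph{deviation}. The rule also specifies a number $\pi\in[0,1]$. The deviation has probability $\pi$, and the preferred step has probability $1-\pi$. The \emph{cost} of a step is minus the logarithm of its probability.

Fix integers $t,t'\ge1$. The \emph{completions} of $(S,R)$ are the ideals
\[
S\cup\Big(P\setminus\big(R\cup\textstyle\bigcup\cG\big)\Big)\quad(\cG\subseteq\cF,\ |\cG|\le t)
\qquad\text{and}\qquad
\Big(S\cup\textstyle\bigcup\cJ\Big)\setminus R\quad(\cJ\subseteq\cI,\ |\cJ|\le t').
\]
A state is \emph{solved} if one of its completions is a witness. A feasible state with no free element is solved.

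Suppose that a witness exists and that the root is not solved. Every feasible node with a free element has a feasible child. Descend from the root, taking the preferred child if it is feasible and the other child otherwise, until the first solved node is reached. Let $\sigma=(S,R)$ be the parent of that node. We call the path from the root to $\sigma$ the \emph{canonical path}, and we call the pivots of its deviations \emph{forced}. Fix a witness $X$ consistent with $\sigma$. These objects are used only in the analysis.

\medskip

The restriction on pivots ensures that every forced decision can be undone by changing a single element of $X$. This yields a private edge for each of them.

\begin{proposition}\label{p-private}
For each forced accepted pivot $p$ there is $F_p\in\cF$ with $F_p\cap X=\{p\}$. For each forced rejected pivot $q$ there is $I_q\in\cI$ with $I_q\setminus X=\{q\}$. For every such $p$ and $q$,
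\begin{equation}\label{dich}
p\in I_q\quad\text{or}\quad q\in F_p.
\end{equation}
\end{proposition}
\begin{proof}
Let $(S',R')$ be the state at which $p$ was the pivot. An element strictly above $p$ is not free there. It is not in $S'$ either, since $p\notin S'$. So it lies in $R'$. Therefore $X\setminus\{p\}$ is an ideal consistent with the preferred child, and that child is infeasible. Thus $X\setminus\{p\}$ is not a witness. It includes no member of $\cI$, so it misses some $F_p\in\cF$. As $X$ meets $F_p$, we get $F_p\cap X=\{p\}$. The argument for $q$ is symmetric.

By \eqref{cross}, there is $z\in I_q\cap F_p$. If $z\in X$ then $z=p$, and if $z\notin X$ then $z=q$.
\end{proof}

Because $\sigma$ is not solved, forced decisions of the same kind can be described in groups.

\begin{proposition}\label{p-group}
Every set of at most $t$ forced accepted pivots lies in a member of $\cI$ disjoint from $R$. Every set of at most $t'$ forced rejected pivots lies in a member of $\cF$ disjoint from $S$. The empty set is allowed in both statements.
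\end{proposition}
\begin{proof}
Let $Q$ be a set of the first kind, and let $Y$ be the completion of $\sigma$ given by $\cG=\{F_p:p\in Q\}$. Since $F_p\cap X=\{p\}\subseteq S$ for $p\in Q$, we have $X\subseteq Y$. So $Y$ meets every member of $\cF$. As $Y$ is not a witness, it includes some $I\in\cI$, and this $I$ is disjoint from $R$. For $p\in Q$,
\[
\emptyset\ne I\cap F_p\subseteq Y\cap F_p=S\cap F_p=\{p\}.
\]
Hence $Q\subseteq I$. The second statement is symmetric.
\end{proof}

We can therefore search the likely nodes of the tree, after guessing a few members of $\cI$ and $\cF$ that dispose of the most expensive deviations. Algorithm~\ref{alg} does this, with integer parameters $K$ and $C$. The probability of a node is the product of the probabilities of the steps leading to it.

\begin{algorithm}[htb]
\caption{\DL$(P,\cI,\cF)$}\label{alg}
\begin{algorithmic}[1]
\Require An instance satisfying \eqref{cross}, a rule, and integers $t,t',K,C$
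\Ensure A witness, or ``dual''
\If{the root is solved} \Return a completion that is a witness \EndIf
\ForAll{$\cJ_0\subseteq\cI$ and $\cG_0\subseteq\cF$ with $|\cJ_0|\le\lceil K/t\rceil$ and $|\cG_0|\le\lceil K/t'\rceil$}
\State At nodes whose pivot is in $\bigcup\cJ_0$, give probability $1$ to acceptance
\State At nodes whose pivot is in $\bigcup\cG_0\setminus\bigcup\cJ_0$, give probability $1$ to rejection
\State At all other nodes, use the probabilities of the rule
\ForAll{nodes of probability at least $2^{-C}$, in depth-first order}
\If{a child of the node is solved} \Return a completion that is a witness \EndIf
\EndFor
\EndFor
\State \Return ``dual''
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{p-search}
Let the rule be computable in polynomial time. Suppose that, whenever the canonical path is defined, one can mark at most $K$ of its deviations so that its unmarked steps have total cost at most $C$. Then Algorithm~\ref{alg} is correct. It uses space polynomial in the input size and the parameters, and time
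\[
2^{C}\,(m+1)^{t'+\lceil K/t\rceil}\,(k+1)^{t+\lceil K/t'\rceil}\,\poly(n,k).
\]
\end{proposition}
\begin{proof}
Only verified witnesses are returned, so we may assume that the canonical path is defined. Split the marked accepted pivots into groups of size at most $t$, and the marked rejected pivots into groups of size at most $t'$. Proposition~\ref{p-group} gives a choice of $\cJ_0,\cG_0$ such that $\bigcup\cJ_0$ contains the former and avoids $R$, while $\bigcup\cG_0$ contains the latter and avoids $S$.

The pivot of each step of the path belongs to $S$ if it was accepted, and to $R$ if it was rejected. Hence every step of the path whose probability is changed receives probability $1$, and this includes all marked steps. So $\sigma$ has probability at least $2^{-C}$, and its solved child is found.

The probabilities of the nodes at any one depth sum to at most $1$. Thus at most $(n+1)2^C$ nodes are visited for each pair $\cJ_0,\cG_0$. Counting these pairs and the completions gives the time bound. All of them can be enumerated one at a time.
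\end{proof}

\section{An optimal quasi-polynomial algorithm}\label{algo}

It remains to give a rule with small $K$ and $C$. We make no attempt to optimize constants. Let $g\ge7$ be the least integer with $2^{8g}\ge\log k$, and put
\begin{gather*}
\beta:=2^{8g},\qquad \gamma:=2^{-g},\qquad \theta:=\gamma^2,\qquad \alpha:=\max\{g,\lceil\log m\rceil\},\\
t:=\big\lceil\sqrt{\alpha/g}\,\big\rceil,\qquad t':=\lceil\beta t/\alpha\rceil,\qquad K:=\lceil9\beta/g\rceil,\qquad C:=26\beta t.
\end{gather*}
Then $\alpha\le\beta=O(\log k)$ and $t=O(1+\sqrt{\log m/\log\log k})$.

The rule maintains non-negative weights on the members of $\cI$ and $\cF$, with totals $W_\cI$ and $W_\cF$. Let $\mu(p)$ be the fraction of $W_\cI$ carried by the ideals containing $p$. Let $\nu(p)$ be the fraction of $W_\cF$ carried by the filters containing $p$. A fraction of a zero total is taken to be $0$. Whatever the weights are,
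\begin{equation}\label{mono}
p\preceq q\quad\Longrightarrow\quad\mu(p)\ge\mu(q)\ \text{ and }\ \nu(p)\le\nu(q).
\end{equation}
For $0<x\le\theta$, let $e(x)$ be the largest integer with $2^{e(x)}x\le2\theta$, and put $e(0):=1$. Thus
\begin{equation}\label{boost}
e(x)\ge1,\qquad\text{and}\qquad\log(1/x)\le e(x)+\log(1/\theta)\quad\text{if }x>0.
\end{equation}
Ties between pivots are broken in any fixed way. Within a step, $\mu$ and $\nu$ refer to the weights before the step.

\medskip
\noindent{\bf Phase I.} All weights start at $1$, and two counters $U,V$ start at $0$. Rejecting a pivot sets to $0$ the weights of the ideals containing it. Accepting a pivot sets to $0$ the weights of the filters containing it.
\begin{itemize}
\item[(Ia)] If some maximal free element $p$ has $\mu(p)\le\theta$, prefer to reject $p$, with $\pi:=\mu(p)$. On a deviation, put $u_p:=e(\mu(p))$, multiply the weights of the ideals containing $p$ by $2^{u_p}$, and add $u_p$ to $U$.
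\item[(Ib)] Otherwise, by \eqref{mono}, all free elements have $\mu>\theta$. Take a minimal free element $q$ and prefer to accept it, with $\pi:=\min\{\nu(q),\theta\}$. On a deviation, put $v_q:=e(\nu(q))$ if $\nu(q)\le\theta$, and $v_q:=0$ otherwise. Then multiply the weights of the filters containing $q$ by $2^{v_q}$, and add $v_q$ to $V$.
\end{itemize}
The phase ends as soon as $U\ge\alpha/\theta$ or $V\ge\beta/\theta$.

\medskip
\noindent{\bf Phase II.} We describe the case $U\ge\alpha/\theta$. The other case is its mirror image, obtained by reversing the order and exchanging $\cI$ with $\cF$ and acceptance with rejection. Reset the weight of \emph{every} member of $\cF$ to $1$. From now on, accepting a pivot again sets to $0$ the weights of the filters containing it.
\begin{itemize}
\item[(IIa)] If some maximal free element $p$ has $\nu(p)\ge1-\gamma$, prefer to reject $p$, with $\pi:=0$.
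\item[(IIb)] Otherwise, by \eqref{mono}, all free elements have $\nu<1-\gamma$. Take a minimal free element $q$ and prefer to accept it, with $\pi:=\nu(q)$. On a deviation, multiply by $\gamma$ the weights of the filters \emph{not} containing $q$.
\end{itemize}

\bigskip
\noindent{\bf Analysis of running time.} On any branch, Phase I has at most $\alpha/\theta$ deviations of type (Ia), since each adds at least $1$ to $U$. Each of them multiplies $W_\cI$ by at most $1+2\theta\le2^{3\theta}$, and no other step increases $W_\cI$. So the initial value of $\log W_\cI$ and all its increases sum to at most $4\alpha$. In the same way, the corresponding sum for $\log W_\cF$ is at most $4\beta$. In particular, throughout Phase I,
\begin{equation}\label{totals}
W_\cI\le2^{4\alpha}\qquad\text{and}\qquad W_\cF\le2^{4\beta}.
\end{equation}
In both phases, therefore, every non-zero weight is a power of $2$ with exponent between $-gn$ and $4\beta$. So the rule is computable in polynomial time. We now verify the hypothesis of Proposition~\ref{p-search}. From here on, only steps of the canonical path are considered.

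\medskip
\noindent{\em Phase I:} By Proposition~\ref{p-group}, some member of $\cI$ avoids $R$ and some member of $\cF$ avoids $S$. Their weights stay at least $1$. Hence the decreases of $\log W_\cI$ sum to at most $4\alpha$, and those of $\log W_\cF$ sum to at most $4\beta$.

A preferred step of type (Ia) costs exactly the decrease it causes in $\log W_\cI$. A preferred step of type (Ib) costs at most the decrease it causes in $\log W_\cF$. So the preferred steps cost at most $8\beta$ in total.

A deviation of type (Ib) multiplies $W_\cI$ by less than $1-\theta\le2^{-\theta}$, so there are at most $4\alpha/\theta$ of them. The phase thus has at most $5\alpha/\theta$ deviations. We distinguish two cases.

If $\alpha/\theta\le\beta/g$, we mark all of these deviations. They number at most $5\beta/g$.

If $\alpha/\theta>\beta/g$, we mark none. In this case
\[
t^2\ge\alpha/g>\theta\beta/g^2=2^{6g}/g^2\ge\theta^{-2}.
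\]
By Proposition~\ref{p-group}, each forced accepted pivot $p$ lies in an ideal whose weight is never set to $0$. Hence $\mu(p)>0$, and $u_p\le4\alpha$ by \eqref{totals}. Likewise, $\nu(q)>0$ and $v_q\le4\beta$ for each forced rejected pivot $q$. The final values of the counters therefore satisfy $U\le\alpha/\theta+4\alpha\le2\alpha/\theta$ and $V\le2\beta/\theta\le2\beta t$. By \eqref{boost}, the deviations cost at most
\[
U+V+2g\cdot5\alpha/\theta\le12g\alpha/\theta+2\beta t\le14\beta t.
\]
The last step uses $\alpha\le\sqrt\beta\cdot t\sqrt g$, which gives $g\alpha/\theta\le g^{3/2}\beta^{3/4}t\le\beta t$.

\medskip
\noindent{\em Phase II:} Suppose that the path enters this phase with $U\ge\alpha/\theta$. Define a probability distribution $\rho$ on the forced accepted pivots of Phase I by $\rho(p):=u_p/U$.

Let $q$ be a forced rejected pivot of Phase II. Since $I_q\setminus X=\{q\}$, the ideal $I_q$ contains no pivot rejected in Phase I. Its weight at the end of that phase is therefore $2^{U\rho(I_q)}$, and \eqref{totals} gives $\rho(I_q)\le4\alpha/U\le4\theta$. By \eqref{dich},
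\begin{equation}\label{good}
\rho\{p:q\notin F_p\}\le4\theta.
\end{equation}

Let $f$ be the number of deviations of type (IIb), and let $W$ be the final value of $W_\cF$. For $p$ in the support of $\rho$, the filter $F_p$ contains no pivot accepted in Phase II, because $F_p\cap X=\{p\}$. So its final weight is $\gamma^{f_p}$, where $f_p$ counts the deviations of type (IIb) whose pivot is outside $F_p$. By \eqref{good}, the $\rho$-average of $f_p$ is at most $4\theta f$. Hence
\[
W\ge\gamma^{4\theta f}>0.
\]
No step of the phase increases $W_\cF$. Let $\Delta:=\log k-\log W$ be the total decrease of $\log W_\cF$. A deviation of type (IIb), with $\nu=\nu(q)<1-\gamma$, multiplies $W_\cF$ by
\begin{equation}\label{factor}
\nu+\gamma(1-\nu)=1-(1-\gamma)(1-\nu)\le1-\gamma/2.
\end{equation}
Thus $f\le2\Delta/\gamma$. Since $16g\le2^g$ for $g\ge7$,
\[
\Delta\le\beta+4g\theta f\le\beta+8g\gamma\Delta\le\beta+\Delta/2,
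\qquad\text{and so}\qquad\Delta\le2\beta.
\]

Mark all deviations of type (IIa), and those of type (IIb) with $\nu(q)\le\gamma$. Each of these multiplies $W_\cF$ by at most $2\gamma\le2^{-g/2}$, so there are at most $4\beta/g$ of them.

Consider the unmarked steps. A preferred step of type (IIa) costs nothing. A preferred step of type (IIb) costs exactly the decrease it causes in $\log W_\cF$. For a deviation of type (IIb) with $\nu>\gamma$, we have
\[
\sqrt\nu-\nu=\frac{\sqrt\nu}{1+\sqrt\nu}\,(1-\nu)\ge\frac{\sqrt\gamma}{2}(1-\nu)\ge\gamma(1-\nu).
\]
So the factor in \eqref{factor} is at most $\sqrt\nu$, and the cost $\log(1/\nu)$ is at most twice the decrease in $\log W_\cF$. The unmarked steps of the phase therefore cost at most $2\Delta\le4\beta$.

If the path enters Phase II with $V\ge\beta/\theta$, take $\rho(q):=v_q/V$ on the forced rejected pivots of Phase I. Then \eqref{totals} gives $\rho(F_p)\le4\beta/V\le4\theta$ for every forced accepted pivot $p$ of Phase II. Since $\log m\le\beta$, the mirrored argument gives the same bounds.

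\medskip
\noindent{\em Total:} We have marked at most $9\beta/g\le K$ deviations. The unmarked steps cost at most $8\beta+14\beta t+4\beta\le C$. So Proposition~\ref{p-search} applies. From $\alpha/g\le t^2$ and the choice of $t'$,
\[
\alpha t'=O(\beta t)\qquad\text{and}\qquad\beta K/t'\le\alpha K/t=O(\beta t).
\]
The running time is thus $2^{O(\beta t)}\poly(n)=k^{O(t)}\poly(n)$. This proves Theorem~\ref{t-main}.\qed

\section{A matching lower bound}\label{lower}

The padding construction of \citet{KKW26} allows the size of one family to be traded against the size of the other. \citet{M26} used this with a constant parameter $t$. We need $t$ to range freely, so we include a proof.

\begin{proposition}[after \citealp{KKW26}]\label{p-pad}
There is a constant $c\ge1$ with the following property. Given a 3-CNF formula $\varphi$ on $r\ge2$ variables and an integer $1\le t\le r$, one can construct an instance of \DL\ over an antichain that has a witness if and only if $\varphi$ is satisfiable, and for which
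\[
n,m\le2^{ct^2\log r}\qquad\text{and}\qquad k\le2^{c(r/t+\log r)}.
\]
The construction takes time polynomial in these two bounds and the length of $\varphi$.
\end{proposition}
\begin{proof}
After deleting repetitions, $\varphi$ has at most $8r^3$ clauses. Choose a prime $q$ with $9r^3\le q\le18r^3$. Split the variables into $s:=\lceil r/(t\lfloor\log q\rfloor)\rceil$ blocks, each with at most $t\lfloor\log q\rfloor$ variables. Let $V_i$ be the set of truth assignments to the $i$th block, and let $P$ be the disjoint union of the $V_i$. Label the elements $v$ of each $V_i$ by distinct polynomials $f_v$ over $\mathbb F_q$ of degree less than $t$.

Let $(E_z)_{z\in\mathbb F_q}$ list, with repetitions, the sets $V_i$ and, for each clause, the set of elements of $P$ that make one of its literals true. Let $\cF$ consist of the sets
\[
F_{z,y}:=E_z\cup\bigcup_{i=1}^s\{v\in V_i:f_v(z)\ne y_i\}\qquad(z\in\mathbb F_q,\ y\in\mathbb F_q^s).
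\]
Let $\cI$ consist of all sets of size at most $2t$ that meet every member of $\cF$ and contain two elements of the same $V_i$. Then \eqref{cross} holds. The bounds follow from $n\le rq^t$, $m\le(n+1)^{2t}$ and $k\le q^{s+1}$.

Fix $z$. A set $X$ meets $F_{z,y}$ for all $y$ if and only if
\begin{itemize}
\item[$(*)_z$] $X$ meets $E_z$, or $X$ contains elements $v,v'$ of the same $V_i$ with $f_v(z)\ne f_{v'}(z)$.
\end{itemize}
Indeed, either condition suffices. If both fail, choose each $y_i$ to be the common value at $z$ of the labels in $X\cap V_i$; then $X$ misses $F_{z,y}$.

A satisfying assignment gives a set with one element in each $V_i$ that meets every $E_z$. This set is a witness.

Conversely, let $X$ be a witness, and suppose that it contains distinct elements $v,v'$ of the same $V_i$. This pair satisfies $(*)_z$ for all but at most $t-1$ values of $z$. For each remaining $z$, at most two elements of $X$ suffice for $(*)_z$. So $X$ includes a member of $\cI$, a contradiction. Hence $X$ has at most one element in each $V_i$. By $(*)_z$, it meets every $E_z$, and so it is a satisfying assignment.
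\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-lower}]
Let $\varphi$ have $r$ variables, with $r$ large, and let $D$ be a large constant. Take the least $b\ge2$ with $b\,\tau(2^b)\ge Dr$, and put $M:=2^b$ and $\tau:=\tau(M)$. Since $h(M)\le h(M/2)^2$, the minimality of $b$ gives $b\tau=O(r)$. As $\tau\to\infty$, we get $b=o(r)$. As $\tau\le\sqrt b$, we get $b\ge r^{2/3}$.

Apply Proposition~\ref{p-pad} with $t:=\lfloor\tau/\sqrt{2c}\rfloor$. Then
\[
ct^2\log r\le\tau^2\log b=\log h(M).
\]
Also $r/t\le2\sqrt{2c}\,b/D$, so $c(r/t+\log r)\le b$ if $D$ is large enough. The instance thus has $n,m\le h(M)$ and $k\le M$, and it is built in time $M^{O(1)}=2^{o(r)}$. Solving it in time $M^{o(\tau)}=2^{o(r)}$ would contradict ETH.
\end{proof}

\section{Dualization over products of general lattices}\label{products}

We now prove Theorem~\ref{t-prod}. The new difficulty is that a deviation no longer determines the value of a coordinate. We use one family to guide the search and the other to supply short lists of values. In this section, put
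\[
\beta:=\max\{9,\lceil\log N\rceil\},\qquad t:=\lceil\sqrt\beta\,\rceil,\qquad\theta:=1/12,\qquad K:=5\beta,
\]
and define $e(\cdot)$ as in Section~\ref{algo}, with this $\theta$.

Coordinates are fixed in the order $1,\ldots,d$. Given $x_1,\ldots,x_{i-1}$, a value $y\in L_i$ is \emph{feasible} if some witness begins with $x_1,\ldots,x_{i-1},y$. A \emph{completion} of a prefix $(x_1,\ldots,x_h)$ takes its remaining coordinates from the meet of at most $2t$ members of $\cB$, or from the join of at most $2t$ members of $\cA$. The empty meet is the top, and the empty join is the bottom. A prefix is \emph{solved} if one of its completions is a witness. The following is the analogue of Proposition~\ref{p-group}.

\begin{proposition}\label{p-lgroup}
Let $x$ be a witness whose prefix $(x_1,\ldots,x_h)$ is not solved. Take at most $2t$ pairs $(i,y)$ such that $i\le h$, $y\prec x_i$, and $y$ is infeasible given $x_1,\ldots,x_{i-1}$. Then some $a\in\cA$ satisfies $a_j\preceq x_j$ for all $j\le h$, and $a_i\not\preceq y$ for all the chosen pairs. The same holds with the order reversed and $\cB$ in place of $\cA$.
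\end{proposition}
\begin{proof}
For each pair, lowering $x_i$ to $y$ turns $x$ into a non-witness. That element is above no member of $\cA$, so it is below some $b\in\cB$. The completion given by the meet of these $b$ is above $x$, and hence below no member of $\cB$. Since it is not a witness, it is above some $a\in\cA$. For a pair $(i,y)$ and its $b$, we have $a_j\preceq b_j$ for all $j\ne i$. By \eqref{cross2}, $a_i\not\preceq b_i$. As $y\preceq b_i$, it follows that $a_i\not\preceq y$.
\end{proof}

Assume that a witness exists and that the empty prefix is not solved. We define a run that may consult feasibility, and then show how to search for it. The run has two passes and stops at the first solved prefix.

\medskip
\noindent{\bf The first pass.} All members of $\cA$ and $\cB$ start with weight $1$, and a counter $U$ starts at $0$. Let $W_\cA,W_\cB$ be the total weights, and let $\mu,\nu$ be the normalized weights, taken to be $0$ if the total is $0$. In coordinate $i$ we keep an element $u\in L_i$ that is above some feasible value. Initially $u$ is the top of $L_i$. Whenever $u$ is lowered, all $a\in\cA$ with $a_i\not\preceq u$ get weight $0$. When $x_i\preceq u$ is fixed, all $a\in\cA$ with $a_i\not\preceq x_i$ and all $b\in\cB$ with $b_i\not\succeq x_i$ get weight $0$. There are two types of steps.
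\begin{enumerate}
\item Suppose that some $y\prec u$ has $\pi:=\mu\{a:a_i\not\preceq y\}\le\theta$, and take the first such $y$. If some feasible value is below $y$, set $u:=y$; this outcome has probability $1-\pi$. Otherwise the step is a \emph{failure}, with probability $\pi$. In that case multiply the weights of all $a$ with $a_i\not\preceq y$ by $2^{e(\pi)}$, and add $e(\pi)$ to $U$.
\item Suppose that there is no such $y$. For $y\prec u$, put $\cB_y:=\{b\in\cB:b_i\succeq y,\ b_i\not\succeq u\}$.
\begin{enumerate}
\item If $u$ is feasible, fix $x_i:=u$. This outcome has probability $\nu\{b:b_i\succeq u\}$.
\item Otherwise, if some feasible $y\prec u$ has $\nu(\cB_y)<2^{-t}$, multiply the weights in $\cB_y$ by $2^t$ and fix $x_i:=y$. This step is \emph{exceptional}.
\item Otherwise, compute greedily a list that meets every $\cB_y$ with $\nu(\cB_y)\ge2^{-t}$. Each greedy choice meets at least a $2^{-t}$ fraction of the remaining sets, so at most $2^t\beta$ entries are needed. Choose a feasible $y\prec u$ and an entry $b\in\cB_y$, and set $u:=u\wedge b_i$. The entries share equally the probability not assigned in (a).
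\end{enumerate}
\end{enumerate}
As soon as $U\ge K$, a \emph{closing} step fixes $x_i$ to a feasible value below $u$, and the pass ends. Exceptional and closing steps are not assigned probabilities.

\medskip
\noindent{\bf The second pass.} It starts at the next coordinate, with all weights reset to $1$ and a new counter. It is the same procedure with the order reversed and with $\cA$ and $\cB$ exchanged.

\medskip
\noindent{\bf Analysis of running time.} Let $(x_1,\ldots,x_h)$ be the last unsolved prefix of the run, and let $x$ be a witness extending it. We consider only the steps in coordinates $1,\ldots,h$. We first bound their costs in the first pass; the second pass is symmetric.

There are at most $K$ failures, and each multiplies $W_\cA$ by at most $2^{3\theta}$. So the initial value of $\log W_\cA$ and all its increases sum to at most
\begin{equation}\label{half}
\beta+3\theta K=9\beta/4<K/2.
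\end{equation}
By Proposition~\ref{p-lgroup} with no pairs, $W_\cA$ and $W_\cB$ stay at least $1$. Hence the decreases of $\log W_\cA$ sum to $O(\beta)$. This bounds the total cost of the steps of type 1 that are not failures.

For a failure at $(i,y)$, apply Proposition~\ref{p-lgroup} to the pair $(i,x_i\wedge y)$. It gives an $a$ with $a_i\not\preceq y$ whose weight is never set to $0$. So $\pi>0$, and $e(\pi)<K/2$ by \eqref{half}. Thus $U\le3K/2$, and by \eqref{boost} the failures cost $O(\beta)$ in total.

An exceptional step at most doubles $W_\cB$. Suppose that there are $2t$ of them, and apply the reversed form of Proposition~\ref{p-lgroup} to the pairs $(i,u)$ of the first $2t$. We obtain a $b$ whose weight is never set to $0$ and is multiplied by $2^t$ in each of these steps. Then $2t^2\le\beta+2t\le t^2+2t$, which is false as $t\ge3$. So there are fewer than $2t$ exceptional steps.

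A step of type 2(a) costs exactly the decrease it causes in $\log W_\cB$, so these steps cost at most $\beta+2t$ in total. A step of type 2(c) lowers $u$ strictly, and hence multiplies $W_\cA$ by less than $1-\theta$. There are therefore $O(\beta)$ such steps, and each has probability at least $2^{-2t}/\beta$. Altogether, the steps that have probabilities cost $O(\beta t)$.

Next we show that the second pass does not end in a coordinate at most $h$. Suppose that it does, and let $U_1,U_2\ge K$ be the final counters of the two passes. For each failure $(i,y)$ of the first pass, choose $b\in\cB$ above the element obtained from $x$ by lowering $x_i$ to $x_i\wedge y$. For each failure $(j,z)$ of the second pass, choose $a\in\cA$ below the element obtained from $x$ by raising $x_j$ to $x_j\vee z$. These exist as in the proof of Proposition~\ref{p-lgroup}. For any two such failures we have $i<j$, and $a\not\preceq b$ can only be due to coordinate $i$ or coordinate $j$. Since $a_i\preceq x_i$ and $b_j\succeq x_j$, this means
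\begin{equation}\label{dich2}
a_i\not\preceq y\quad\text{or}\quad b_j\not\succeq z.
\end{equation}
Choose one failure from each pass independently, with probabilities proportional to their contributions to $U_1$ and $U_2$. The weight of a chosen $a$ is never set to $0$ in the first pass. By \eqref{half}, the failures of that pass with $a_i\not\preceq y$ therefore contribute less than $K/2\le U_1/2$. So the first alternative of \eqref{dich2} has probability less than $1/2$. By symmetry, so does the second, a contradiction.

It follows that the run goes on to fix coordinate $h+1$, and that the resulting prefix is solved.

Finally, we describe the search. Each step fixes a coordinate, moves $u$ strictly, or increases a counter, so a run has $O(N)$ steps. Try every list of at most $4t+1$ pairs, each consisting of a step number and a lattice value, to prescribe the exceptional steps and the closing step of the first pass. There are $N^{O(t)}$ such lists. The possible outcomes of all other steps, and their probabilities, can be computed in polynomial time without knowing which values are feasible.

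For each list, explore all sequences of outcomes of probability at least $2^{-c'\beta t}$, where the constant $c'$ comes from the cost bound above. There are at most $2^{c'\beta t}$ sequences of each length. At every prefix reached, test all completions of the prefix and of its extensions by one coordinate, in time $N^{O(t)}$. If a witness exists, then either the empty prefix is solved or some list leads to $(x_1,\ldots,x_h)$. In both cases a witness is found. The total time is $2^{O(\beta t)}=N^{O(\sqrt{\log N})}$.\qed

\begin{thebibliography}{10}

\bibitem[Babin and Kuznetsov(2017)]{BK17}
M.~A. Babin and S.~O. Kuznetsov.
\newblock Dualization in lattices given by ordered sets of irreducibles.
\newblock \emph{Theoretical Computer Science}, 658:316--326, 2017.

\bibitem[Boros and Makino(2009)]{BM09}
E.~Boros and K.~Makino.
\newblock A fast and simple parallel algorithm for the monotone duality problem.
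\newblock In \emph{Proceedings of ICALP 2009}, pages 183--194, 2009.

\bibitem[Elbassioni(2009)]{E09}
K.~Elbassioni.
\newblock Algorithms for dualization over products of partially ordered sets.
\newblock \emph{SIAM Journal on Discrete Mathematics}, 23(1):487--510, 2009.

\bibitem[Elbassioni(2022)]{E22}
K.~Elbassioni.
\newblock On dualization over distributive lattices.
\newblock \emph{Discrete Mathematics and Theoretical Computer Science}, 24(2), 2022. arXiv:2006.15337.

\bibitem[Elbassioni et~al.(2026)Elbassioni, Gajjala, and Ray]{EGR26}
K.~Elbassioni, R.~Gajjala, and S.~Ray.
\newblock Monotone Boolean duality testing in $N^{O(\sqrt{\log N/\log\log N})}$ time.
\newblock arXiv:2612.11633, 2026.

\bibitem[Fredman and Khachiyan(1996)]{FK96}
M.~L. Fredman and L.~Khachiyan.
\newblock On the complexity of dualization of monotone disjunctive normal forms.
\newblock \emph{Journal of Algorithms}, 21:618--628, 1996.

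\bibitem[Impagliazzo and Paturi(2001)]{IP01}
R.~Impagliazzo and R.~Paturi.
\newblock On the complexity of $k$-SAT.
\newblock \emph{Journal of Computer and System Sciences}, 62(2):367--375, 2001.

\bibitem[Kobayashi et~al.(2026)Kobayashi, Kurita, and Wasa]{KKW26}
Y.~Kobayashi, K.~Kurita, and K.~Wasa.
\newblock An ETH-based quasipolynomial lower bound for Dualization.
\newblock arXiv:2610.11473, 2026.

\bibitem[Littlestone(1988)]{L88}
N.~Littlestone.
\newblock Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm.
\newblock \emph{Machine Learning}, 2(4):285--318, 1988.

\bibitem[Mary(2026)]{M26}
A.~Mary.
\newblock Lower bounds for minimal-transversal enumeration of bounded-dimension hypergraphs and the maximum minimal hitting set problem.
\newblock arXiv:2610.28012, 2026.

\end{thebibliography}
\end{document}
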